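\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}

\title{An elementary proof of regularity for free additive convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Belinschi's theorem on the Lebesgue decomposition of $\mu\boxplus\nu$, for arbitrary probability measures $\mu,\nu$ on the line other than point masses. The atoms are determined, the singular continuous part vanishes, and the absolutely continuous part is nonzero, with a density that is continuous off a finite set and analytic there wherever it is positive. The proof rests on the Cauchy--Schwarz inequality and the Schwarz lemma, and needs no continuity of the subordination functions at the boundary. One clause of the original statement, that the density is analytic off a closed Lebesgue null set, is false. We give a counterexample and prove the sharp replacement.
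\end{abstract}

\maketitle

\section*{Introduction}

In noncommutative probability, real random variables are selfadjoint operators affiliated with a $W^*$-algebra that carries a faithful normal tracial state $\varphi$. If two such operators $x_\mu,x_\nu$ are free and have distributions $\mu,\nu$, then the distribution of $x_\mu+x_\nu$ depends only on $\mu$ and $\nu$. It is called their free additive convolution and is written $\mu\boxplus\nu$. The operation is due to Voiculescu \cite{V86} for compact supports, and to Bercovici and Voiculescu \cite{BV93} in general.

Suppose that neither measure is a point mass. The atoms of $\mu\boxplus\nu$ were found in \cite{BV98}. The main regularity theorem of Belinschi's thesis \cite[Chapter 1, Section 1]{Thesis} (see also \cite{B06}) adds that the absolutely continuous part is nonzero and has a locally analytic density. It also shows that there is no singular continuous part when ${\rm supp}(\mu)$ is compact and ${\rm supp}(\nu)\ne\R$. The support conditions were removed in \cite{B08}, and boundedness of the density was studied in \cite{B14}.

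The proofs in \cite{Thesis,B08} have two stages. First, boundary limits of the subordination functions are obtained from cluster set theory, through theorems of Fatou, Privalov, Seidel and Carath\'eodory. Then the singular part is located by the theorems of de la Vall\'ee Poussin, Lindel\"of and Julia--Carath\'eodory. Pairs of two-point measures require a separate computation. The shortest route known to us is that of Belinschi, Bercovici and Ho, who replace the first stage by Heins' theorem on the convergence of Denjoy--Wolff points \cite{BBH1}. The second stage and the separate computation remain; see \cite{BBH2}, where this route is carried out on the circle.

The proof below uses none of these theorems. For a probability measure $\sigma$ with Cauchy transform $G_\sigma$, put $q_\sigma(w)=\Im w/\Im(1/G_\sigma(w))$. The subordination functions satisfy
$$q_\mu(\omega_1(z))+q_\nu(\omega_2(z))=1+q_{\mu\boxplus\nu}(z).$$
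By the Cauchy--Schwarz inequality, $\limsup q_\sigma(w_n)\le\sigma(\{b\})$ along \emph{every} sequence $w_n\to b$ on which $G_\sigma$ blows up (Lemma \ref{CS}). Since the manner of approach is irrelevant, convergent subsequences can take the place of boundary limits. It follows at once that $G_{\mu\boxplus\nu}$ is bounded away from finitely many points.

Several ingredients are borrowed. Comparing imaginary parts in the subordination relation, and applying the implicit function theorem at an interior fixed point, are ideas used in \cite{Thesis}. The quotient of integrals in \eqref{q} appears in the work of Bao, Erd\H{o}s and Schnelli \cite[Section 3]{BES}, who estimate it for densities with power law edges. The simplification comes from Lemma \ref{CS}, and from a division by $z-a$ in Proposition \ref{analytic} which replaces the two-point computation.

Our statement departs from the original in one respect. In \cite{Thesis}, the closed set off which the density is analytic is asserted to have Lebesgue measure zero. The argument given there yields a set that is null for $(\mu\boxplus\nu)^{ac}$, and the stronger assertion is false, even for compact supports. We identify the smallest possible exceptional set, up to countably many points, and so recover that assertion for every pair $\mu,\nu$ for which it is true.

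Section 1 contains the lemma and, for completeness, a proof of subordination. Section 2 proves the regularity theorem (Theorem \ref{main}). Section 3, which is not needed for the proof, gives the counterexample.

\section{Cauchy transforms and subordination}

Write $\C^+$ for the open upper half-plane. For a Borel probability measure $\sigma$ on $\R$ and $w\in\C^+$, let
$$G_\sigma(w)=\int_\R\frac{d\sigma(t)}{w-t},\qquad F_\sigma(w)=\frac1{G_\sigma(w)},\qquad h_\sigma(w)=F_\sigma(w)-w.$$
The Stieltjes inversion formula says that the measures $-\frac1\pi\Im G_\sigma(x+iy)\,dx$ converge weakly to $\sigma$ as $y\downarrow0$. Since $-\Im G_\sigma(w)=\Im w\int|w-t|^{-2}d\sigma(t)$, we have
\begin{equation}\label{q}
q_\sigma(w):=\frac{\Im w}{\Im F_\sigma(w)}
=\frac{\left|\int_\R(w-t)^{-1}\,d\sigma(t)\right|^2}{\int_\R|w-t|^{-2}\,d\sigma(t)}.
\end{equation}
Thus $0<q_\sigma\le1$ by the Cauchy--Schwarz inequality. If $\sigma$ is not a point mass, then $q_\sigma<1$, which means that $h_\sigma$ maps $\C^+$ into $\C^+$.

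In the next lemma we regard $\sigma$ as a measure on the Riemann sphere, so that $\sigma(\{b\})=0$ for $b\notin\R$.

\begin{lemma}\label{CS}
Let $\sigma$ be a Borel probability measure on $\R$.
\begin{enumerate}
\item[{\rm(a)}] If $w_n\in\C^+$, $w_n\to b\in\C\cup\{\infty\}$ and $|G_\sigma(w_n)|\to\infty$, then
$$\limsup_{n\to\infty}q_\sigma(w_n)\le\sigma(\{b\}).$$
\item[{\rm(b)}] If $\sigma(\{a\})>0$, then $|G_\sigma(a+iy)|\to\infty$ and $q_\sigma(a+iy)\to\sigma(\{a\})$ as $y\downarrow0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be an open neighborhood of $b$ in the sphere. Whether $b$ is finite or not, there is a constant $C$ such that $|w_n-t|^{-1}\le C$ for all $t\in\R\setminus B$ and all large $n$. Applying the Cauchy--Schwarz inequality to the integral over $B$, we get
$$|G_\sigma(w_n)|\le C+\sigma(B)^{1/2}\left(\int_\R\frac{d\sigma(t)}{|w_n-t|^2}\right)^{1/2}
=C+\left(\frac{\sigma(B)}{q_\sigma(w_n)}\right)^{1/2}|G_\sigma(w_n)|.$$
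Division by $|G_\sigma(w_n)|$ gives $\limsup q_\sigma(w_n)\le\sigma(B)$. Shrinking $B$ to $\{b\}$ proves (a).

By dominated convergence, both $iyG_\sigma(a+iy)$ and $y^2\int|a+iy-t|^{-2}d\sigma(t)$ tend to $\sigma(\{a\})$. This proves (b).
\end{proof}

From now on $\mu$ and $\nu$ are not point masses, and we write
$$\rho=\mu\boxplus\nu,\qquad G=G_\rho,\qquad F=F_\rho.$$
Apart from the definition of $\rho$, the only fact we take from free probability is the additivity of the $R$-transform \cite{V86,BV93}, in the following form. There is an open truncated cone $\Gamma\subset\C^+$ on which $F_\mu,F_\nu,F$ have analytic right inverses with values in $\C^+$, and
\begin{equation}\label{R}
F_\mu^{-1}(\zeta)+F_\nu^{-1}(\zeta)=F^{-1}(\zeta)+\zeta,\qquad\zeta\in\Gamma.
\end{equation}
For $z\in\C^+\cup\R$, define an analytic self-map of $\C^+$ by
$$f_z(w)=z+h_\nu(z+h_\mu(w)).$$
The following theorem is due to Voiculescu \cite{V93} and Biane \cite{Bi98}. The proof by iteration is that of Belinschi and Bercovici \cite{BB07}.

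\begin{theorem}\label{subordination}
There are analytic maps $\omega_1,\omega_2\colon\C^+\to\C^+$ such that, for all $z\in\C^+$, we have $f_z(\omega_1(z))=\omega_1(z)$ and
\begin{equation}\label{sub}
F(z)=F_\mu(\omega_1(z))=F_\nu(\omega_2(z))=\omega_1(z)+\omega_2(z)-z.
\end{equation}
\end{theorem}

\begin{proof}
Let $z=F^{-1}(\zeta)$ be a point of the open set $V=F^{-1}(\Gamma)$, and put $w_1=F_\mu^{-1}(\zeta)$, $w_2=F_\nu^{-1}(\zeta)$. By \eqref{R}, $z+h_\mu(w_1)=w_2$ and $z+h_\nu(w_2)=w_1$, so $f_z$ fixes $w_1$. Since $\Im f_z>\Im z$, the map $f_z$ is not an automorphism of $\C^+$. By the Schwarz lemma, its iterates converge to $w_1$.

The analytic self-maps $z\mapsto f_z^{\circ n}(i)$ of $\C^+$ therefore converge on $V$, with limits in $\C^+$. By Vitali's theorem and the maximum principle, applied after mapping $\C^+$ onto a disk, they converge on all of $\C^+$ to an analytic self-map $\omega_1$. Put $\omega_2(z)=z+h_\mu(\omega_1(z))$. The required identities hold on $V$, where $\omega_j(z)=w_j$, and hence on $\C^+$.
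\end{proof}

Taking imaginary parts in \eqref{sub} and dividing by $\Im F(z)$, we obtain
\begin{equation}\label{key}
q_\mu(\omega_1(z))+q_\nu(\omega_2(z))=1+q_\rho(z),\qquad z\in\C^+.
\end{equation}

\section{Regularity for the convolution of two measures}

We examine $G$ along a sequence approaching the boundary, first when it tends to infinity, and then when it has a finite nonreal limit.

\begin{proposition}\label{blowup}
Suppose that $z_n\in\C^+$, $z_n\to a\in\R\cup\{\infty\}$ and $|G(z_n)|\to\infty$. Then $a=b+c$ for some $b,c\in\R$ with
$$\mu(\{b\})+\nu(\{c\})\ge1+\liminf_{n\to\infty}q_\rho(z_n)\ge1.$$
\end{proposition}

\begin{proof}
Pass to a subsequence along which $\omega_1(z_n)\to b$ and $\omega_2(z_n)\to c$ in the sphere. Since $G_\mu(\omega_1(z_n))=G_\nu(\omega_2(z_n))=G(z_n)$, the inequality follows from \eqref{key} and Lemma \ref{CS}(a). Each of $\mu(\{b\})$, $\nu(\{c\})$ is less than $1$, so both are positive, and thus $b,c\in\R$. Finally, $F(z_n)\to0$, so \eqref{sub} gives $a=b+c$.
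\end{proof}

\begin{proposition}\label{analytic}
Suppose that $z_n\in\C^+$, $z_n\to a\in\R$ and $G(z_n)\to\ell\in\C\setminus\R$. Then $G$ continues analytically from $\C^+$ to a disk centered at $a$.
\end{proposition}

\begin{proof}
By \eqref{sub}, $\Im\omega_1(z_n)+\Im\omega_2(z_n)\to\Im(1/\ell)>0$. The relations \eqref{sub} are symmetric in the two measures and imply the fixed point equation. So, after passing to a subsequence, we may assume that $\Im\omega_1(z_n)\ge\delta>0$. By dominated convergence, $G_\mu(w)\to0$ as $w\to\infty$ with $\Im w\ge\delta$, whereas $G_\mu(\omega_1(z_n))\to\ell\ne0$. Hence $\omega_1(z_n)$ is bounded, and we may assume that $\omega_1(z_n)\to w_0\in\C^+$. Since $a+h_\mu(w_0)\in\C^+$, the function $f_z(w)$ is defined and analytic in a bidisk around $(a,w_0)$, and $f_a(w_0)=w_0$.

On this bidisk define the analytic function
$$\Phi(z,w)=\begin{cases}
f_z(w)-w&\text{if $f_a$ is not the identity},\\[4pt]
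\dfrac{f_z(w)-w}{z-a}&\text{if $f_a$ is the identity}.
\end{cases}$$
It vanishes at all points $(z,\omega_1(z))$ of the bidisk, and therefore at $(a,w_0)$. We claim that $\partial_w\Phi(a,w_0)\ne0$.

In the first case this is the Schwarz lemma: a self-map of $\C^+$ with derivative $1$ at a fixed point is the identity.

In the second case, the self-maps $u=a+h_\mu$ and $v=a+h_\nu$ of $\C^+$ satisfy $v\circ u={\rm id}$. Then $u\circ v={\rm id}$ on the open set $u(\C^+)$, hence everywhere, so $u$ is a M\"obius automorphism of $\C^+$. Moreover,
$$\Phi(a,w)=\partial_zf_z(w)\big|_{z=a}=1+v'(u(w))=1+\frac1{u'(w)}.$$
It follows that $u'(w_0)=-1$ and $\partial_w\Phi(a,w_0)=-u''(w_0)$. Affine automorphisms of $\C^+$ have positive derivative, so $u$ is not affine. The second derivative of a nonaffine M\"obius map has no zeros, and the claim follows.

By the implicit function theorem, there are disks $D$ centered at $a$ and $D'\subset\C^+$ centered at $w_0$ such that the zero set of $\Phi$ in $D\times D'$ is the graph of an analytic function $g\colon D\to D'$. For large $n$ we have $\omega_1=g$ near $z_n$, and hence on the half-disk $D\cap\C^+$. Thus $G_\mu\circ g$ continues $G$ to $D$.
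\end{proof}

Consider the set
$$E=\{b+c\colon b,c\in\R,\ \mu(\{b\})+\nu(\{c\})\ge1\}.$$
It is finite. Indeed, some $m<1$ bounds the masses of all atoms of $\mu$ and $\nu$, so any $b$ and $c$ occurring here are atoms of mass at least $1-m$. The two propositions now give the main result.

\begin{theorem}\label{main}
Let $\rho=\mu\boxplus\nu$, where $\mu$ and $\nu$ are arbitrary Borel probability measures on $\R$ that are not point masses.
\begin{enumerate}
\item[{\rm(1)}] We have $\rho(\{a\})>0$ exactly when $a=b+c$ for some $b,c\in\R$ with $\mu(\{b\})+\nu(\{c\})>1$. In that case $\rho(\{a\})=\mu(\{b\})+\nu(\{c\})-1$.
\item[{\rm(2)}] The absolutely continuous part $\rho^{ac}$ is nonzero. It has a density $p$ which is continuous on $\R\setminus E$, bounded outside every neighborhood of $E$, and real analytic on the open set $U=\{x\in\R\setminus E\colon p(x)>0\}$. In particular, $p$ is real analytic off the closed nowhere dense set $N=E\cup\partial U$, and $\rho^{ac}(N)=0$.
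\item[{\rm(3)}] The measure $\rho$ has no singular continuous part.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{blowup}, $G$ is bounded on $\{z\in\C^+\colon{\rm dist}(z,E)\ge\varepsilon\}$ for each $\varepsilon>0$ (on all of $\C^+$ if $E$ is empty). Let $a\in\R\setminus E$. If $\Im G(z)$ does not tend to $0$ as $z\to a$ in $\C^+$, then $G$ has a finite nonreal limit along some sequence tending to $a$, and Proposition \ref{analytic} continues $G$ analytically through $a$. In either case the unrestricted limit
$$p(a)=-\frac1\pi\lim_{z\to a,\ z\in\C^+}\Im G(z)$$
exists, and $p$ is real analytic near $a$ if $p(a)>0$.

Thus $-\frac1\pi\Im G$ extends continuously to $\C^+\cup(\R\setminus E)$. In particular, $-\frac1\pi\Im G(x+iy)\to p(x)$ locally uniformly on $\R\setminus E$ as $y\downarrow0$. By Stieltjes inversion, $d\rho=p\,dx$ on $\R\setminus E$. Since $E$ is finite, this proves (3). Near a point outside $N$, the function $p$ is either positive or identically zero, and $p=0$ on $N\setminus E$. This proves (2), except for the assertion that $\rho^{ac}\ne0$.

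We turn to (1). Call a pair $(b,c)$ \emph{heavy} if $\mu(\{b\})+\nu(\{c\})>1$. Any two heavy pairs agree in one coordinate, because otherwise $\mu(\R)+\nu(\R)>2$. In particular, distinct heavy pairs have distinct sums.

Let $(b,c)$ be heavy, and let $e,e'$ be the spectral projections of $x_\mu$ at $b$ and of $x_\nu$ at $c$. The operator $x_\mu+x_\nu$ acts as $b+c$ on the range of $e\wedge e'$. This gives the standard bound
$$\rho(\{b+c\})\ge\varphi(e\wedge e')=\varphi(e)+\varphi(e')-\varphi(e\vee e')\ge\mu(\{b\})+\nu(\{c\})-1>0.$$
Conversely, let $\rho(\{a\})>0$. Lemma \ref{CS}(b) and Proposition \ref{blowup}, with $z_n=a+i/n$, give $a=b+c$ with
$$\mu(\{b\})+\nu(\{c\})\ge1+\rho(\{a\}).$$
So $(b,c)$ is the unique heavy pair with sum $a$, and the two inequalities prove (1).

Finally, since heavy pairs agree two by two in a coordinate, either all have the same first coordinate or all have the same second. If there are any, we may by symmetry list them as $(b,c_1),\dots,(b,c_k)$. The atoms of $\rho$ then have total mass
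$$\sum_{j=1}^k\nu(\{c_j\})-k\bigl(1-\mu(\{b\})\bigr)\le\mu(\{b\})<1.$$
Hence $\rho$ is never purely atomic, and (3) gives $\rho^{ac}\ne0$.
\end{proof}

\begin{remark}\label{sharp}
The set $N$ is the smallest possible, up to countably many points. Suppose that some version of the density is analytic near $x\in N\setminus E$. By continuity it equals $p$ near $x$. As $x\in\partial U$, the function $p$ vanishes at $x$ but not identically near $x$. So $x$ is an isolated zero of $p$, and there are at most countably many such points. Consequently, if the density is analytic off any closed Lebesgue null set, then $N$ itself is Lebesgue null.
\end{remark}

\section{On the size of the exceptional set}

The set $N$ can have positive Lebesgue measure. Our example uses the map $w\mapsto w+G_\mu(w)$ from Biane's study of convolution with a semicircle law \cite{Bi97}. For criteria for analyticity at an individual zero of the density, see Huang and Wang \cite{HW}.

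\begin{proposition}\label{example}
There are compactly supported, absolutely continuous probability measures $\mu,\nu$ and a compact set $L$ of positive Lebesgue measure such that no version of the density of $\mu\boxplus\nu$ is analytic near any point of $L$.
\end{proposition}

\begin{proof}
Let $K\subset[0,1]$ be a Cantor set of positive Lebesgue measure. Let $\mu$ have density $\kappa^{-1}{\rm dist}(t,K)^2$ on $[-5,5]$, where the normalizing constant satisfies $\kappa\ge\int_{-5}^0t^2dt=125/3$. Then ${\rm supp}(\mu)=[-5,5]$, and
\begin{equation}\label{quarter}
\int_\R\frac{d\mu(t)}{(s-t)^2}\le\frac{10}\kappa<\frac14,\qquad s\in K.
\end{equation}
In particular, the integral $G_\mu(s)$ converges absolutely for $s\in K$. Put $H(w)=w+G_\mu(w)$ for $w\in\C^+\cup K$.

Let $\nu$ be the standard semicircle law, for which $F_\nu(w)+G_\nu(w)=w$. Then $E$ is empty, so $d\rho=p\,dx$ with $p$ continuous on $\R$. By \eqref{sub}, $\omega_2=F+G$, and therefore
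$$\omega_1(z)=z-G(z),\qquad H(\omega_1(z))=z,\qquad z\in\C^+.$$
Taking imaginary parts in the second identity shows that $\int|w-t|^{-2}d\mu(t)<1$ for $w\in\omega_1(\C^+)$. For $s\in K$ and $w\in K\cup\omega_1(\C^+)$, the Cauchy--Schwarz inequality and \eqref{quarter} now give
$$|G_\mu(w)-G_\mu(s)|\le|w-s|\int_\R\frac{d\mu(t)}{|w-t|\,|s-t|}\le\frac12|w-s|,$$
and so
\begin{equation}\label{lip}
\tfrac12|w-s|\le|H(w)-H(s)|\le\tfrac32|w-s|.
\end{equation}
Hence $L=H(K)\subset\R$ is a Cantor set of positive measure. Let $a=H(s)\in L$. Taking $w=\omega_1(z)$ in \eqref{lip}, we see that $\omega_1(z)\to s$ as $z\to a$. So $G(z)\to a-s\in\R$, and $p$ vanishes on $L$.

Suppose that a version of the density is analytic near $a=H(s)$. It equals $p$ there, and $a$ is not isolated in $L$, so $p=0$ near $a$. Thus $a\notin{\rm supp}(\rho)$. The function $\omega_1(z)=z-G(z)$ is then analytic near $a$ and real at real points, with $\omega_1(a)=s$ and
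$$\omega_1'(a)=1+\int_\R\frac{d\rho(t)}{(a-t)^2}>0.$$
Its local inverse continues $H$, and hence $G_\mu$, analytically through $s$, with real values at real points. By Stieltjes inversion, $\mu$ vanishes near $s$. This contradicts ${\rm supp}(\mu)=[-5,5]$.
\end{proof}

\end{document}
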